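\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sgn}
\newcommand{\KA}{\mathbb{K}^{\mathrm{Ang}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The critical Angelesco kernel by comparison of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Deschout and Kuijlaars showed that the correlation kernel of an Angelesco ensemble with modified Jacobi weights on two touching intervals has a universal double scaling limit at the common endpoint. We give a short proof that uses neither Riemann-Hilbert problems nor equilibrium measures. The weights are enclosed between two systems of Jacobi-Angelesco weights, whose kernels are computed exactly, and the limit is transferred by Markov's theorem on the monotonicity of zeros. The proof allows Lipschitz instead of analytic factors in the weights, and it improves the error from $\bigO(n^{-1/6})$ to $\bigO(n^{-1/2+\eta})$ for every $\eta>0$.
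\end{abstract}

\section{Introduction and statement of results}

Local universality in orthogonal polynomial (OP) ensembles can be proved in several ways. One may compute the asymptotics of the polynomials by steepest descent analysis of a Riemann-Hilbert (RH) problem. One may also follow Lubinsky \cite{lub09,lub08} and compare the given weight with a classical one. The second method is much shorter. It depends on the symmetry and the extremal property of the Christoffel-Darboux kernel.

The kernel of a multiple orthogonal polynomial (MOP) ensemble \cite{kui10} has neither of these properties in general, and critical phenomena in such ensembles are usually studied with RH problems of larger size. An example is the transition in Angelesco ensembles on two touching intervals of almost equal length. Its limiting kernel was found by Deschout and Kuijlaars \cite{deku12}. Their proof, the only one known to us, rests on the analysis of a $3\times3$ RH problem in \cite{deku11}. That analysis involves a modified vector equilibrium problem, a Riemann surface, a special local parametrix on a shrinking disk, and an extra transformation to repair the matching. In this paper we show that a comparison argument is enough.

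Let $a<0<b$, and let $w_1$ and $w_2$ be weights on $\Delta_1=[a,0]$ and $\Delta_2=[0,b]$, extended by zero to the real line. The Angelesco ensemble with multi-index $(n,n)$ has $n$ particles in each interval. It is the determinantal point process with kernel
\begin{equation}\label{eq:K}
K_{n,n}(x,y)=\sum_{j,k=1}^{2n}(M^{-1})_{k,j}\,x^{j-1}f_k(y),
\qquad M_{j,k}=\int x^{j-1}f_k(x)\,dx,
\end{equation}
where $f_k(x)=x^{k-1}w_1(x)$ and $f_{n+k}(x)=x^{k-1}w_2(x)$ for $k=1,\dots,n$. We take the modified Jacobi weights
\begin{equation}\label{eq:weights}
w_1(x)=(x-a)^{\alpha}|x|^{\beta}h_1(x),\qquad
w_2(x)=x^{\beta}(b-x)^{\gamma}h_2(x),
\end{equation}
with fixed $\alpha,\beta,\gamma>-1$ and with $h_j>0$ on $\Delta_j$. The endpoints vary with $n$ so that, for a fixed $\tau\in\mathbb R$,
\begin{equation}\label{eq:ab}
a+b=\frac{\sqrt2\,\tau}{n^{1/2}},\qquad b=1+\bigO(n^{-1/2}).
\end{equation}

\begin{theorem}\label{thm:main}
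Assume \eqref{eq:weights} and \eqref{eq:ab}, and suppose that $\log h_j$ is Lipschitz on $\Delta_j$ for $j=1,2$, with a constant independent of $n$. Then for all $R,\eta>0$ we have, as $n\to\infty$,
\begin{equation}\label{eq:main}
\frac{1}{\sqrt2\,n^{3/2}}\,
K_{n,n}\left(\frac{x}{\sqrt2\,n^{3/2}},\frac{y}{\sqrt2\,n^{3/2}}\right)
=\KA(x,y;\tau)+\bigO\left(\frac{|y|^{\beta}}{n^{1/2-\eta}}\right),
\end{equation}
uniformly for real $x,y$ with $|x|\le R$ and $0<|y|\le R$. The limit is the Angelesco kernel, given by Propositions \ref{prop:pairing} and \ref{prop:double}.
\end{theorem}

Theorem 1.1 of \cite{deku12} is the case where $b=1$, the $h_j$ are analytic, $\eta=1/3$, and $y$ stays away from $0$. We allow $b\ne1$ because the hypotheses are then invariant under reflection in the origin.

The formulas for $\KA$ involve two contours. The contour $\Gamma_0$ comes from $-\infty$ along a horizontal line above the real axis, turns clockwise around the origin, and goes back along a horizontal line below the axis. The contour $\widehat\Gamma_0$ is a counterclockwise circle through $0$ with center on the positive real axis. All powers are principal branches.

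\begin{proposition}\label{prop:pairing}
For real $x,y\neq0$ let
\begin{align*}
q_0(x)&=\frac{|x|^{\beta+2}}{2\pi i}\int_{\Gamma_0}t^{-\beta-3}e^{\frac{\tau x}{t}-\frac{x^2}{2t^2}+t}\,dt,\\
r_0(y)&=\frac{|y|^{-\beta-1}}{2\pi i}\int_{\widehat\Gamma_0}s^{\beta}e^{-\frac{\tau y}{s}+\frac{y^2}{2s^2}-s}\,ds.
\end{align*}
Then
\begin{multline}\label{eq:pairing}
(x-y)\,\KA(x,y;\tau)=\left|\frac yx\right|^{\beta}
\Big[\,yr_0(y)\,q_0''(x)-\big((\beta+1)r_0(y)+yr_0'(y)\big)q_0'(x)\\
+\big(yr_0''(y)+(\beta+2)r_0'(y)-\tau r_0(y)\big)q_0(x)\Big].
\end{multline}
\end{proposition}

\begin{proposition}\label{prop:double}
Let $x,y\in\mathbb R$ with $y\ne0$, and choose the contours so that $|xs|<|yt|$ for all $s\in\widehat\Gamma_0$ and $t\in\Gamma_0$. Then
\begin{equation}\label{eq:double}
\KA(x,y;\tau)=\frac{\sign(y)}{(2\pi i)^2}\int_{\Gamma_0}\int_{\widehat\Gamma_0}
\frac{s^\beta}{t^\beta}\,
\frac{e^{\frac{\tau x}{t}-\frac{x^2}{2t^2}+t}}{e^{\frac{\tau y}{s}-\frac{y^2}{2s^2}+s}}\,
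\frac{ds\,dt}{xs-yt}.
\end{equation}
\end{proposition}

These are the two formulas of \cite{deku12}. (In the arXiv version the factor $x-y$ of \eqref{eq:pairing} is missing from the statement of Proposition 1.2, but present in its proof.) As noted there, for $x,y>0$ the kernel is equivalent to the critical kernel for non-intersecting squared Bessel paths \cite{kmw11}.

The idea of the proof is that the limit does not depend on $\alpha$ and $\gamma$. Raising $\alpha$ by a large constant pushes the zeros of the MOPs further to the right than the factors $h_j$ can, and raising $\gamma$ pushes them further to the left. The general case is thus trapped between two classical cases that have the same limit.

\begin{remark}
Comparison with a Jacobi weight is Lubinsky's idea \cite{lub09,lub08}, and a two-sided comparison for OP kernels is used in \cite{kumi17}. Those papers order weights by size, whereas we order them by monotonicity of their ratio. Part (a) of Lemma \ref{lem:compare} is a case of the multiple Markov theorem of Castillo and Gordillo-N\'u\~nez \cite{cago25}; for Jacobi-Angelesco weights see also dos Santos \cite{san17}. We include a short proof by iteration, based on the classical factorization of an Angelesco polynomial into two OPs \cite{niso91}.

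The exact formula in Lemma \ref{lem:exact} builds on Kalyagin's Rodrigues formula \cite{kal79}, and its shape is similar to that of Metcalfe's kernel for Gelfand-Tsetlin patterns \cite{met13}. For Mehler-Heine asymptotics of the classical polynomials themselves, due to Takata and Tulyakov, see \cite{vas14}.
\end{remark}

Section \ref{sec:mono} contains two lemmas for fixed $n$ and general weights. In Section \ref{sec:compare} we state the limit for the classical weights and deduce Theorem \ref{thm:main} from it. The classical case is proved in Section \ref{sec:classical}, and Section \ref{sec:formulas} derives the two formulas for $\KA$. No result of \cite{deku11,deku12} is used.

\section{Zeros of the kernel}\label{sec:mono}

In this section $n\ge3$ is fixed, and $w_j$ is any weight that is positive, continuous and integrable on the interior of $\Delta_j$. Recall that a non-zero real polynomial that is orthogonal with respect to $w_j$ to all polynomials of degree $<k$ changes sign at least $k$ times inside $\Delta_j$. In particular the matrix $M$ in \eqref{eq:K} is invertible.

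We write
\[
K_{n,n}(x,y)=L_1(x,y)w_1(y)+L(x,y)w_2(y),
\]
where $L_1$ and $L$ are polynomials of degree $<2n$ in $x$ and of degree $<n$ in $y$. From \eqref{eq:K} we have
\begin{equation}\label{eq:repy}
\int K_{n,n}(x,y)p(y)\,dy=p(x),\qquad \deg p<2n,
\end{equation}
and $\int K_{n,n}(x,y)f_k(x)\,dx=f_k(y)$. The latter identity gives, first for $y\in(0,b)$ and then for all $y\in\mathbb C$,
\begin{equation}\label{eq:repx}
\int L(t,y)q(t)w_1(t)\,dt=0,\quad \int L(t,y)q(t)w_2(t)\,dt=q(y),\qquad \deg q<n.
\end{equation}
Since $M$ is invertible, \eqref{eq:repx} determines $L(\cdot,y)$ among the polynomials of degree $<2n$.

\subsection{The first variable}

We shall need $L(x,y)$ for $y>0$, but it is for $y\le0$ that it depends monotonically on the weights. Let $y\le0$. By \eqref{eq:repx}, the non-zero polynomial $L(\cdot,y)$ is orthogonal to the polynomials of degree $<n$ with respect to $w_1$, and to those of degree $<n-1$ with respect to the positive weight $(t-y)w_2(t)$. These conditions force $2n-1$ sign changes. Hence they determine a polynomial of degree $<2n$ up to a constant factor, and
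\begin{equation}\label{eq:product}
L(x,y)=L(0,y)\prod_{i=1}^{2n-1}\Big(1-\frac{x}{z_i}\Big),
\end{equation}
with zeros $a<z_1<\dots<z_n<0<z_{n+1}<\dots<z_{2n-1}<b$ that depend on $y$.

We use Markov's theorem in the following form \cite[Theorem 6.12.2]{sze75}. \emph{Let $W$ and $\widetilde W$ be positive, continuous and integrable on a bounded open interval, with $\widetilde W/W$ non-decreasing. Then the $i$-th zero of the OP of degree $k$ for $\widetilde W$ is at least the $i$-th zero of the OP of degree $k$ for $W$.} (The theorem is usually stated for an increasing ratio. Multiply $\widetilde W$ by $e^{ct}$ and let $c\downarrow0$.)

Write $(w_1,w_2)\prec(\widetilde w_1,\widetilde w_2)$ if $\widetilde w_j/w_j$ is non-decreasing inside $\Delta_j$ for $j=1,2$, and $\widetilde w_2(t)/w_2(t)\to1$ as $t\downarrow0$. Objects associated with the second pair carry a tilde.

\begin{lemma}\label{lem:compare}
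Let $(w_1,w_2)\prec(\widetilde w_1,\widetilde w_2)$ and $y\le0$. Then
\begin{enumerate}
\item[\rm(a)] $z_i\le\widetilde z_i$ for $i=1,\dots,2n-1$,
\item[\rm(b)] $0<\widetilde L(0,y)\le L(0,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider ordered vectors $u\in\Delta_1^n\times\Delta_2^{n-1}$. Let $\mathcal Tu$ be the ordered vector of the zeros of the two OPs, of degrees $n$ and $n-1$, for the weights
\[
w_1(t)\prod_{i>n}(u_i-t)\ \text{ on }\Delta_1,\qquad
(t-y)w_2(t)\prod_{i\le n}(t-u_i)\ \text{ on }\Delta_2.
\]
The map $\mathcal T$ is continuous. We have $\mathcal Tu=u$ exactly when $\prod_i(t-u_i)$ satisfies the orthogonality conditions stated before \eqref{eq:product}. So $z$ is the only fixed point of $\mathcal T$, and $\widetilde z$ is the only fixed point of $\widetilde{\mathcal T}$.

If $u_i\le u_i'$, then $(t-u_i')/(t-u_i)$ is non-decreasing in $t$ on each side of $u_i$. Markov's theorem therefore shows that $\widetilde{\mathcal T}$ preserves the componentwise order. It also shows that $\widetilde{\mathcal T}z\ge\mathcal Tz=z$. Thus the iterates $\widetilde{\mathcal T}^kz$ are non-decreasing. They converge to a fixed point of $\widetilde{\mathcal T}$, and so $z\le\widetilde z$.

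(b) Put $P(t)=\prod_{i\le n}(1+t/|z_i|)$ and $W=Pw_2$. Let $k_W$ be the reproducing kernel of the polynomials of degree $<n$ in $L^2(W)$. The second identity in \eqref{eq:repx} says that the polynomial $L(\cdot,y)/P$ equals $k_W(\cdot,y)$. Since $P(0)=1$ and $k_W$ is symmetric,
\[
L(0,y)=k_W(y,0)=k_W(0,0)\prod_{j=1}^{n-1}\Big(1+\frac{|y|}{\zeta_j}\Big).
\]
Here $\zeta_j\in(0,b)$ are the zeros of $k_W(\cdot,0)$, which is an OP of degree $n-1$ for the weight $tW(t)$.

By (a) we have $|\widetilde z_i|\le|z_i|$ for $i\le n$, so $\widetilde W/W$ is non-decreasing on $(0,b)$, with limit $1$ at $0$. Markov's theorem gives $\widetilde\zeta_j\ge\zeta_j$. Moreover $\widetilde W\ge W$, and the extremal property
\[
\frac1{k_W(0,0)}=\min\Big\{\int q^2\,W\,dt\;:\;\deg q<n,\ q(0)=1\Big\}
\]
gives $0<k_{\widetilde W}(0,0)\le k_W(0,0)$.
\end{proof}

\subsection{The second variable}

The next lemma bounds $L(x,\cdot)$ in the complex plane by its values on the negative axis.

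\begin{lemma}\label{lem:growth}
For $x\in\mathbb R$, $r>0$ and complex $y$ with $|y|\le r$,
\[
|L(x,y)|\le3\,|L(x,-r)|+2\,|L(x,-2r)|.
\]
\end{lemma}

\begin{proof}
Let $\pi_1$ and $\pi_2$ be the monic polynomials with simple zeros at the sign changes of $L_1(x,\cdot)$ in $(a,0)$ and of $L(x,\cdot)$ in $(0,b)$, respectively. Choose $\nu\in\{0,1\}$ so that, with $p(t)=t^\nu(t-x)^2\pi_1(t)\pi_2(t)$, the function $p(t)K_{n,n}(x,t)$ has one sign on $(a,b)$. Its integral is not zero, since $\int K_{n,n}(x,t)\,dt=1$. As $p(x)=0$, it follows from \eqref{eq:repy} that $\deg p\ge2n$. Because $\deg\pi_1\le n-1$, we get $\deg\pi_2\ge n-2$.

Hence $L(x,y)=\lambda(y)\pi_2(y)$ with $\deg\lambda\le1$. For $|y|\le r$, linear interpolation gives $|\lambda(y)|\le3|\lambda(-r)|+2|\lambda(-2r)|$. The zeros of $\pi_2$ are positive, so $|\pi_2(y)|\le|\pi_2(-r)|\le|\pi_2(-2r)|$. The lemma follows.
\end{proof}

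\section{Comparison with Jacobi-Angelesco weights}\label{sec:compare}

From now on \eqref{eq:ab} holds and $n$ is large. We put
\[
\delta=\frac1{\sqrt{2n}},\qquad \varepsilon=\frac\delta n=\frac1{\sqrt2\,n^{3/2}},\qquad
\LL_n(x,y)=\varepsilon^{\beta+1}L(\varepsilon x,\varepsilon y).
\]
The Jacobi-Angelesco weights are the restrictions to $\Delta_1$ and $\Delta_2$ of the single function
\[
w_{\alpha,\gamma}(t)=|t|^\beta(1-t/a)^\alpha(1-t/b)^\gamma,
\]
and we denote this pair by $\vec w_{\alpha,\gamma}$. To describe the limit, let $\theta(S)=\tau S-S^2/2$, and for $|T|<2$ and $y\in\mathbb C$ define
\begin{equation}\label{eq:Phi}
\Phi(T,y)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{e^{\theta(T)-\theta(S)-y/S}}{S^{\beta+1}(S-T)}\,dS=\sum_{k=0}^\infty\Phi_k(y)T^k.
\end{equation}
The integrand has Gaussian decay. By Cauchy's estimates the $\Phi_k(y)$ are bounded, uniformly in $k$ and locally uniformly in $y$. Thus
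\begin{equation}\label{eq:Llimit}
\LL(x,y)=\LL(x,y;\tau)=\sum_{k=0}^\infty\frac{\Phi_k(y)\,x^k}{\Gamma(\beta+k+1)}
\end{equation}
is entire in $x$ and $y$. It does not depend on $\alpha$ or $\gamma$. We define
\begin{equation}\label{eq:KAdef}
\KA(x,y;\tau)=|y|^\beta\LL(\pm x,\pm y;\pm\tau)\qquad\text{for }\pm y>0.
\end{equation}

\begin{proposition}\label{prop:classical}
For the weights $\vec w_{\alpha,\gamma}$ with any fixed $\alpha,\gamma>-1$ we have
\[
\LL_n(x,y)=\LL(x,y)+\bigO(n^{-1/2}),
\]
uniformly on compact subsets of $\mathbb C^2$. Moreover, $\LL(0,y)>0$ for $y\le0$.
\end{proposition}

We postpone the proof to Section \ref{sec:classical}, and first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reflection $t\mapsto-t$ preserves the hypotheses. It replaces $\tau$ by $-\tau$ and $K_{n,n}(x,y)$ by $K_{n,n}(-x,-y)$. In view of \eqref{eq:KAdef} it is enough to prove \eqref{eq:main} for $y>0$.

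The kernel \eqref{eq:K} does not change if $w_1$ or $w_2$ is multiplied by a constant. So we may assume that $w_j=w_{\alpha,\gamma}e^{\varphi_j}$ on $\Delta_j$, where $\varphi_j(0)=0$ and $\varphi_j$ has a Lipschitz constant $\Lambda$ independent of $n$. For $0<y\le R$ the left-hand side of \eqref{eq:main} is then $y^\beta(1+\bigO(\varepsilon))\LL_n(x,y)$, and we have to prove
\begin{equation}\label{eq:goal}
\LL_n(x,y)=\LL(x,y)+\bigO(n^{-1/2+\eta}),\qquad -R\le x\le R,\quad 0<y\le R.
\end{equation}

Let $m=3\Lambda$. On $(a,b)$ the derivatives of $m\log(1-t/a)$ and $-m\log(1-t/b)$ are at least $m/(b-a)\ge\Lambda$. Therefore
\begin{equation}\label{eq:sandwich}
\vec w_{\alpha,\gamma+m}\prec(w_1,w_2)\prec\vec w_{\alpha+m,\gamma}.
\end{equation}
We use the superscript $-$ for the pair on the left and $+$ for the pair on the right. Proposition \ref{prop:classical} applies to both. Fix $\rho>R$ with $\frac2\pi\sqrt{R/\rho}\le\eta$.

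\medskip
\noindent\emph{Step 1: negative $y$.} We show that
\begin{equation}\label{eq:negative}
\LL_n(x,y)=\LL(x,y)+\bigO(n^{-1/2}),\qquad -R\le x\le R,\quad -2\rho\le y\le0.
\end{equation}
All estimates in this step are uniform in this range. For $x=0$ the claim holds because $\LL_n^+(0,y)\le\LL_n(0,y)\le\LL_n^-(0,y)$ by Lemma \ref{lem:compare}(b). It remains to treat the quotient
\[
p(x)=\frac{\LL_n(x,y)}{\LL_n(0,y)}=\prod_i(1-\xi_ix),\qquad \xi_i=\frac{\varepsilon}{z_i}.
\]
The zeros $z_i^-$, $z_i$, $z_i^+$ have the same sign, so Lemma \ref{lem:compare}(a) gives $\xi_i^+\le\xi_i\le\xi_i^-$.

Since $\LL(0,y)$ is bounded away from zero, Proposition \ref{prop:classical} gives
\begin{equation}\label{eq:ppm}
p^\pm(x)=\frac{\LL(x,y)}{\LL(0,y)}+\bigO(n^{-1/2})
\end{equation}
for $x$ in any fixed complex disk. This estimate may be differentiated at $x=0$. As $\sum_i\xi_i=-p'(0)$ and $\sum_i\xi_i^2=p'(0)^2-p''(0)$, and likewise for $p^\pm$, we find
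\[
\sum_i\xi_i^\pm=\bigO(1),\qquad\sum_i(\xi_i^\pm)^2=\bigO(1),\qquad
\sum_i(\xi_i^--\xi_i^+)=\bigO(n^{-1/2}).
\]
Consequently $\sum_iu_i$ and $\sum_iu_i^2$ are bounded for $u$ in the box $\xi_i^+\le u_i\le\xi_i^-$, and hence so is each $u_j$. The elementary inequality $|1-v|\le e^{-v+v^2/2}$ for real $v$ shows that on this box
\[
\bigg|\frac{\partial}{\partial u_j}\prod_i(1-u_ix)\bigg|
\le|x|\exp\bigg(-x\sum_{i\ne j}u_i+\frac{x^2}2\sum_{i\ne j}u_i^2\bigg)\le C.
\]
By the mean value theorem,
\[
|p(x)-p^-(x)|\le C\sum_i(\xi_i^--\xi_i)=\bigO(n^{-1/2}).
\]
Together with \eqref{eq:ppm} this proves \eqref{eq:negative}.

\medskip
\noindent\emph{Step 2: positive $y$.} Fix $x\in[-R,R]$ and consider the entire function $f(y)=\LL_n(x,y)-\LL(x,y)$. By \eqref{eq:negative} and Lemma \ref{lem:growth} with $r=\varepsilon\rho$, there is a constant $C$, independent of $n$ and $x$, such that
\[
|f(y)|\le C\ \text{ for }|y|\le\rho,\qquad |f(y)|\le Cn^{-1/2}\ \text{ for }-\rho\le y\le0.
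\]
In the disk $|y|<\rho$ slit along $[-\rho,0]$, the function
\[
\omega(y)=\frac4\pi\re\arctan\sqrt{y/\rho}
\]
is bounded and harmonic. Apart from the point $-\rho$, its boundary values are $0$ on the slit and $1$ on the circle. The maximum principle for the subharmonic function $\log|f|$ (the two-constants theorem, see \cite[Section 4.3]{ran95}) gives
\[
|f(y)|\le Cn^{-(1-\omega(y))/2}.
\]
For $0<y\le R$ we have $\omega(y)\le\frac4\pi\sqrt{R/\rho}\le2\eta$, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Proposition \ref{prop:classical}}\label{sec:classical}

\subsection{An exact formula}

Write $w=w_{\alpha,\gamma}$ and
\[
\sigma(t)=t(1-t/a)(1-t/b),\qquad V(t)=(1-t/a)^{n+\alpha}(1-t/b)^{n+\gamma}.
\]
On both intervals $w'/w=\frac\alpha{t-a}+\frac\beta t+\frac\gamma{t-b}$. By Leibniz's rule the Rodrigues operator
\begin{equation}\label{eq:Rodrigues}
\mathcal Rg=\frac1w\,(\sigma^nwg)^{(n)}=\sum_{k=0}^np_k\,g^{(k)}
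\end{equation}
has polynomial coefficients $p_k$ of degree at most $2n+k$, which are the same on both intervals. We use the last expression to define $\mathcal R$ in the complex plane.

\begin{lemma}\label{lem:exact}
Let $n\ge4$, $y\in\mathbb C$ and $0<c<b$. For $\re x\ne c$ put
\[
g_c(x)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\phi(s)}{s-x}\,ds,\qquad
\phi(s)=\frac{(s-y)^{n-1}}{s^{n+\beta}V(s)}.
\]
Then $L(x,y)=\mathcal Rg_c(x)/(n-1)!$.
\end{lemma}

\begin{proof}
The function $\phi$ is analytic in the strip $0<\re s<b$. It is $\bigO(|s|^{-2n-1-\alpha-\beta-\gamma})$ at infinity, so $|s|^{n+1}\phi(s)$ is integrable on vertical lines. On $(0,b)$ we have $\sigma^nw\phi=(s-y)^{n-1}$, and hence $\mathcal R\phi=0$.

Let $c<c'$. By Cauchy's formula, $g_{c'}-g_c$ equals $\phi$ between the two lines of integration and vanishes outside. So the functions $\mathcal Rg_c$ are restrictions of a single entire function $Q$.

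Given $x$, choose $c\in\{b/3,2b/3\}$ with $|\re x-c|\ge b/6$. Then $|x|\le C(1+|s|)|s-x|$ on the line $\re s=c$, and so $g_c^{(k)}(x)=\bigO(|x|^{-k-1})$ for $k\le n$. By \eqref{eq:Rodrigues} we get $Q(x)=\bigO(|x|^{2n-1})$, and $Q$ is a polynomial of degree $<2n$.

It remains to check \eqref{eq:repx}. Away from $a,0,c,b$ we have $wQ=G^{(n)}$ with $G=\sigma^nwg_c$. The function $G$ and its first $n-1$ derivatives tend to zero at $a$, $0$ and $b$. At $c$, the analytic continuation of $G$ from the left minus that from the right is $(t-y)^{n-1}$. Let $\deg q<n$ and integrate by parts $n$ times. On $\Delta_1$ this gives $\int_a^0qQw\,dt=0$. On $\Delta_2$ only the boundary terms at $c$ remain:
\[
\int_0^bqQw\,dt=\sum_{k=0}^{n-1}(-1)^kq^{(k)}(c)\,\frac{(n-1)!}{k!}\,(c-y)^k=(n-1)!\,q(y).\qedhere
\]
\end{proof}

\subsection{The scaling limit}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
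Let $|x|,|y|\le R$. We apply Lemma \ref{lem:exact} with $c=2\delta$ and with $\varepsilon y$ in place of $y$. For $|T|\le1$ the substitution $s=\delta S$ gives
\begin{multline}\label{eq:Phin}
\sum_{k=0}^\infty\Phi_{n,k}(y)T^k:=\delta^{\beta+1}V(\delta T)g_c(\delta T)\\
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{V(\delta T)}{V(\delta S)}
\Big(1-\frac y{nS}\Big)^{n-1}\frac{dS}{S^{\beta+1}(S-T)}.
\end{multline}
Since $\sigma^nw=t^{n+\beta}V(t)$ for $t>0$, termwise differentiation in \eqref{eq:Rodrigues} yields, for $n>R$,
\begin{equation}\label{eq:series}
\Big(1-\frac{\varepsilon x}a\Big)^\alpha\Big(1-\frac{\varepsilon x}b\Big)^\gamma\LL_n(x,y)
=\sum_{k=0}^\infty\frac{\Gamma(n+\beta+k+1)}{\Gamma(n)\,n^{\beta+k+1}}\,
\frac{\Phi_{n,k}(y)\,x^k}{\Gamma(\beta+k+1)}.
\end{equation}

We first compare \eqref{eq:Phin} with \eqref{eq:Phi}. By \eqref{eq:ab},
\[
\Big(1-\frac{\delta S}a\Big)\Big(1-\frac{\delta S}b\Big)=1+\frac{\kappa\,\theta(S)}n,
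\qquad\kappa=-\frac1{ab}=1+\bigO(n^{-1/2}).
\]
Taking logarithms, we obtain
\begin{equation}\label{eq:Vlocal}
V(\delta S)=e^{\theta(S)}\Big(1+\bigO\big((1+|S|^2)\,n^{-1/2}\big)\Big),\qquad|S|\le2n^{1/4}.
\end{equation}
On the line $S=2+iu$ we have $|e^{-\theta(S)}|=e^{2-2\tau-u^2/2}$, $|S^{\beta+1}(S-T)|\ge1$, and $(1-y/(nS))^{n-1}=e^{-y/S}+\bigO(1/n)$. So the parts of the two integrals with $|u|\le n^{1/4}$ differ by $\bigO(n^{-1/2})$.

For the tails, note that $|1-\delta S/d|^2\ge(1-2\delta/d)^2(1+u^2/(3n))$ for $d\in\{a,b\}$ and large $n$. Since $\alpha+\gamma>-2$, this gives
\[
|V(\delta S)|\ge V(2\delta)\Big(1+\frac{u^2}{3n}\Big)^{n-1}
\ge V(2\delta)\binom{n-1}2\frac{u^4}{9n^2}\ge\frac{u^4}C,
\]
where \eqref{eq:Vlocal} was used for $V(2\delta)$. Thus $|u|>n^{1/4}$ contributes $\bigO(n^{-3/4})$ to either integral. We conclude that \eqref{eq:Phin} equals $\Phi(T,y)+\bigO(n^{-1/2})$ for $|T|\le1$. By Cauchy's estimates,
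\begin{equation}\label{eq:coeff}
\Phi_{n,k}(y)=\Phi_k(y)+\bigO(n^{-1/2}),\qquad\text{uniformly in }k.
\end{equation}

The first fraction in the sum \eqref{eq:series} equals
\[
\frac{\Gamma(n+\beta+1)}{\Gamma(n)\,n^{\beta+1}}\,\Pi_{n,k}=\big(1+\bigO(1/n)\big)\Pi_{n,k},
\qquad\Pi_{n,k}=\prod_{j=1}^k\Big(1+\frac{\beta+j}n\Big).
\]
Fix $N>R$. As $\Pi_{n,k}$ is a polynomial in $1/n$ with positive coefficients, we have $0\le\Pi_{n,k}-1\le\frac Nn\Pi_{N,k}$ for $n\ge N$. With \eqref{eq:coeff} it follows that the series \eqref{eq:series} and \eqref{eq:Llimit} differ by at most
\[
Cn^{-1/2}\sum_{k=0}^\infty\frac{\Pi_{N,k}\,R^k}{\Gamma(\beta+k+1)}.
\]
The last series converges, since the ratio of consecutive terms tends to $R/N$. The factor in front of $\LL_n$ in \eqref{eq:series} is $1+\bigO(\varepsilon)$, and the first assertion is proved.

For the second assertion, expand $e^{-y/S}$ in \eqref{eq:Phi} to get
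\[
\Gamma(\beta+1)\,\LL(0,y)=\sum_{j=0}^\infty\frac{(-y)^j}{j!}\,
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}S^{-\beta-j-2}e^{-\theta(S)}\,dS.
\]
For $\mu>0$ we insert $S^{-\mu}=\Gamma(\mu)^{-1}\int_0^\infty r^{\mu-1}e^{-rS}\,dr$ and evaluate the Gaussian integral:
\[
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}S^{-\mu}e^{-\theta(S)}\,dS
=\frac1{\sqrt{2\pi}\,\Gamma(\mu)}\int_0^\infty r^{\mu-1}e^{-(r+\tau)^2/2}\,dr>0.
\]
Hence $\LL(0,y)>0$ for $y\le0$.
\end{proof}

\section{Proof of Propositions \ref{prop:pairing} and \ref{prop:double}}\label{sec:formulas}

It remains to rewrite \eqref{eq:KAdef}. Under $(x,y,\tau)\mapsto(-x,-y,-\tau)$ both sides of \eqref{eq:pairing} change sign, and both sides of \eqref{eq:double} are invariant. So we assume $y>0$.

\begin{proof}[Proof of Proposition \ref{prop:double}]
By Cauchy's theorem we may take $|t|\ge|x|$ on $\Gamma_0$, and let $\widehat\Gamma_0$ be the circle $\re(y/s)=2$. Since $\Gamma_0$ runs clockwise, Hankel's formula reads $1/\Gamma(z)=-\frac1{2\pi i}\int_{\Gamma_0}t^{-z}e^t\,dt$. Inserting it in \eqref{eq:Llimit} gives
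\begin{equation}\label{eq:Hankel}
\LL(x,y)=-\frac1{2\pi i}\int_{\Gamma_0}t^{-\beta-1}e^t\,\Phi(x/t,y)\,dt.
\end{equation}
In \eqref{eq:Phi} we substitute $S=y/s$. The upward line becomes $\widehat\Gamma_0$ with reversed orientation, and
\[
\frac{dS}{S^{\beta+1}(S-x/t)}=\frac{y^{-\beta}s^\beta\,t\,ds}{xs-yt}.
\]
Multiplying \eqref{eq:Hankel} by $y^\beta$, we obtain \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairing}]
We integrate by parts, as is done in the opposite direction in \cite[Section 5]{deku12}. For $j=0,1,2$ the function $|x|^{-\beta}q_0^{(j)}(x)$ is the restriction of an entire function. So both sides of \eqref{eq:pairing} are entire in $x$, and we may assume $x>0$. Put
\[
A(T)=T^{\beta-1}e^{\theta(T)+x/T},\qquad B(S)=S^{-\beta-1}e^{-\theta(S)-y/S},
\]
and let $\mathcal C$ be the image of $\Gamma_0$ under $T=x/t$. Both $A$ and $B$ decay rapidly at the ends of their contours. From \eqref{eq:Hankel} and \eqref{eq:Phi},
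\[
\KA(x,y;\tau)=\frac{(y/x)^\beta}{(2\pi i)^2}\int_{\mathcal C}\int_{2-i\infty}^{2+i\infty}\Omega\,dS\,dT,
\qquad\Omega=\frac{A(T)B(S)}{S-T}.
\]
Write $\langle f\rangle=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}f(S)B(S)\,dS$. The substitutions $T=x/t$ and $S=y/s$ also give
\[
q_0^{(j)}(x)=-\frac1{2\pi i}\int_{\mathcal C}T^{2-j}A(T)\,dT,\qquad
r_0^{(j)}(y)=(-1)^j\langle S^{-1-j}\rangle.
\]
By direct differentiation,
\[
\partial_T(T^2\Omega)+\partial_S(S^2\Omega)
=AB\,\big(T^2+T(S-\tau)+S^2-\tau S-\beta\big)-(x-y)\Omega.
\]
The left-hand side integrates to zero, and so
\[
(x-y)\KA(x,y;\tau)=-\Big(\frac yx\Big)^\beta
\Big[q_0(x)\langle1\rangle+q_0'(x)\langle S-\tau\rangle+q_0''(x)\langle S^2-\tau S-\beta\rangle\Big].
\]
Finally, $\int(S^kB)'\,dS=0$ for $k=1,0,-1$ gives
\begin{align*}
\langle S^2-\tau S-\beta\rangle&=-yr_0,\\
\langle S-\tau\rangle&=(\beta+1)r_0+yr_0',\\
\langle1\rangle&=\tau r_0-(\beta+2)r_0'-yr_0'',
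\end{align*}
and \eqref{eq:pairing} follows.
\end{proof}

\end{document}
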